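\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\K}{\mathbb K}
\newcommand{\LD}{\mathsf{LieDer}}
\newcommand{\Ld}{\mathsf{Lie2Der}}
\newcommand{\Ob}{\mathsf{Ob}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\ad}{\mathsf{ad}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dM}{\mathrm d}
\newcommand{\cH}{\mathcal H}
\newcommand{\cyc}{\mathrm{cyc}}

\begin{document}

\title{Deformations of a Lie algebra with a derivation\\ by adjoining one element}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tang, Fr\'egier and Sheng proved that a Lie algebra with a derivation is rigid when its second cohomology group vanishes, and that a class in the third cohomology group decides whether a deformation of order $n$ extends. We give a short proof, valid over any field, that uses no graded Lie algebra. Once the derivation is adjoined to the Lie algebra as a new element, their coboundary operator becomes the Chevalley--Eilenberg operator, and their two obstruction cochains become one coefficient of a Jacobiator. We also recover their results on central extensions, on extensions of a pair of derivations, and on skeletal $\Ld$ pairs.
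\end{abstract}

\tableofcontents

\section{Introduction}

Since the work of Gerstenhaber \cite{Ge} and of Nijenhuis and Richardson \cite{NR}, one expects the deformations of an algebraic structure to be governed by a cohomology theory. For a $\LD$ pair, that is, a Lie algebra $\g$ together with a derivation $\varphi$, such a theory was constructed by Tang, Fr\'egier and Sheng \cite{TFS}. Their main theorem has two parts. If $\cH^2_\LD(\g;\g)=0$, the pair is rigid. A deformation of order $n$ determines a $3$-cocycle, and it extends to order $n+1$ exactly when this cocycle is a coboundary.

The proof in the March 2019 version of \cite{TFS} treats the bracket and the derivation separately. The identity $\partial^2=0$ rests on a commutation lemma whose proof is omitted as tedious. The two components of the obstruction are shown to be closed by two calculations with triple sums of Nijenhuis--Richardson brackets. A more conceptual route is now available: $\LD$ structures are the Maurer--Cartan elements of a graded Lie algebra built from two copies of the Nijenhuis--Richardson algebra. See \cite{DM}, \cite[Section 3]{JX}, and \cite[Section 2.2]{BGS}, where the construction is credited to Tang, Fr\'egier and Sheng. That route needs the graded Jacobi identity for the Nijenhuis--Richardson bracket, its extension to the doubled space, and a comparison of the resulting differential with $\partial$.

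We use none of these. Put $L=\g\oplus\K e$ with $[x,e]=\varphi(x)$. A pair of cochains on $\g$ is then a single cochain on $L$, and the Leibniz rule is part of the Jacobi identity of $L$. Apart from first-order expansions, two short calculations remain. The first identifies $\partial$ with the Chevalley--Eilenberg operator of $L$ (Proposition \ref{pro:CE}). The second is a cancellation among monomials in four letters (Lemma \ref{lem:bianchi}). The only result quoted in the proof of the main theorem is that the Chevalley--Eilenberg operator has square zero.

The ingredients are classical. The splitting of cochains along an ideal of codimension one goes back to Hochschild and Serre \cite{HS} and Dixmier \cite{Di}. Lemma \ref{lem:bianchi} is the Bianchi identity, written $[\nu,[\nu,\nu]]=0$ in the language of \cite{NR}, and the order-by-order arguments are those of \cite{Ge,NR}. The closest construction we know encodes an action of one Lie algebra on another as a single Maurer--Cartan element on their direct sum; see \cite[Section 2.1]{JS} and the references there. Our contribution is the observation that the complex of \cite{TFS} is, from degree $2$ on, the complex of $L$, and the elementary proof that results.

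In Section \ref{sec:coh} we identify the two complexes. In Section \ref{sec:def} we prove the main theorem (Theorems \ref{thm:rigid} and \ref{thm:obs}). The remaining sections are not needed for it, and cover the other results announced in the abstract of \cite{TFS}: central extensions in Section \ref{sec:ext}, pairs of derivations in Section \ref{sec:der}, and skeletal $\Ld$ pairs in Section \ref{sec:lie2}. The last of these is, here as in \cite{TFS}, a rewriting of the definitions.

\medskip
Throughout, $\K$ is an arbitrary field, vector spaces may have any dimension, and all brackets and cochains are alternating.

\section{Cohomologies of $\LD$ pairs}\label{sec:coh}

\subsection{The complex of a $\LD$ pair}

For a representation $(\rho,V)$ of a Lie algebra $\g$, put $C^n(\g;V)=\Hom(\wedge^n\g,V)$ and
\begin{equation}\label{eq:CE}
\begin{split}
(\dM f)(x_1,\dots,x_{n+1})={}&\sum_i(-1)^{i+1}\rho(x_i)f(x_1,\dots,\widehat{x_i},\dots,x_{n+1})\\
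&+\sum_{i<j}(-1)^{i+j}f([x_i,x_j],x_1,\dots,\widehat{x_i},\dots,\widehat{x_j},\dots,x_{n+1}).
\end{split}
\end{equation}
Then $\dM^2=0$ (\cite{CE}; see \cite[Section 7.7]{We} for an arbitrary ground ring). The cohomology is written $\cH^n(\g;V)$.

\begin{defi}[\cite{TFS}]
A {\bf representation} of a $\LD$ pair $(\g,\varphi)$ consists of a representation $(\rho,V)$ of $\g$ and an endomorphism $\varphi_V$ of $V$ such that
\begin{equation}\label{eq:rep}
\varphi_V\rho(x)-\rho(x)\varphi_V=\rho(\varphi x),\qquad x\in\g.
\end{equation}
The {\bf adjoint representation} is $(\ad,\g,\varphi)$.
\end{defi}

The cochain spaces of \cite{TFS} are $C^0_\LD(\g;V)=0$, $C^1_\LD(\g;V)=C^1(\g;V)$, and $C^n_\LD(\g;V)=C^n(\g;V)\times C^{n-1}(\g;V)$ for $n\ge2$. We write a $1$-cochain $f$ as $(f,0)$. In every degree $n\ge1$ the coboundary operator is then
\[
\partial(f,g)=\big(\dM f,\ \dM g+(-1)^n\delta f\big),
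\]
where
\[
(\delta f)(x_1,\dots,x_n)=\sum_i f(x_1,\dots,\varphi x_i,\dots,x_n)-\varphi_Vf(x_1,\dots,x_n).
\]

\subsection{Adjoining the derivation}

Let $L=\g\oplus\K e$. The letters $x,y,z$ denote elements of $\g$, and $a,b,c$ elements of $L$. An alternating $n$-linear map $F$ on $L$ is freely determined by the two alternating maps
\begin{equation}\label{eq:split}
f(x_1,\dots,x_n)=F(x_1,\dots,x_n),\qquad g(x_1,\dots,x_{n-1})=F(x_1,\dots,x_{n-1},e)
\end{equation}
on $\g$. We identify $F$ with $(f,g)$.

In particular, an alternating product $\omega$ on $\g$ and a linear map $\varphi:\g\to\g$ form a single product $\mu=(\omega,\varphi)$ on $L$, with values in $\g$ and with $\mu(x,e)=\varphi x$. Its Jacobiator
\[
J_\mu(a,b,c)=\mu(\mu(a,b),c)+\mu(\mu(b,c),a)+\mu(\mu(c,a),b)
\]
is alternating, and its two components are
\begin{equation}\label{eq:jac}
J_\mu(x,y,z)=J_\omega(x,y,z),\qquad
J_\mu(x,y,e)=\varphi\,\omega(x,y)-\omega(\varphi x,y)-\omega(x,\varphi y).
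\end{equation}
Thus \emph{$(\omega,\varphi)$ is a $\LD$ structure if and only if $J_\mu=0$.} The same formulas apply when $\omega$ and $\varphi$ are power series in a parameter $t$.

From now on $(\g,\varphi)$ is a $\LD$ pair with bracket $\omega$, so $L$ is a Lie algebra with bracket $\mu=[\cdot,\cdot]$. Given a representation $(\rho,V,\varphi_V)$, set $\rho(e)=-\varphi_V$. Condition \eqref{eq:rep} reads $[\rho(x),\rho(e)]=\rho([x,e])$, so $V$ is a representation of $L$. The adjoint representation of the pair becomes the action of $L$ on its ideal $\g$.

\begin{pro}\label{pro:CE}
Under \eqref{eq:split} we have
\[
C^1_\LD(\g;V)=\{\lambda\in C^1(L;V):\lambda(e)=0\},\qquad C^n_\LD(\g;V)=C^n(L;V)\quad(n\ge2),
\]
and $\partial$ is the Chevalley--Eilenberg operator of $L$. In particular, $\partial^2=0$.
\end{pro}

\begin{proof}
The description of the cochains is immediate. Apply formula \eqref{eq:CE} for $L$ to an $n$-cochain $F=(f,g)$. On arguments from $\g$ it gives $\dM f$. On $(x_1,\dots,x_n,e)$, the terms in which $e$ stays in the last slot of $F$ give $\dM g$, and the others give
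\[
(-1)^n\rho(e)f(x_1,\dots,x_n)+\sum_i(-1)^{i+n+1}f(\varphi x_i,x_1,\dots,\widehat{x_i},\dots,x_n).
\]
Moving $\varphi x_i$ to the $i$-th slot costs the sign $(-1)^{i-1}$, so this is $(-1)^n(\delta f)(x_1,\dots,x_n)$.
\end{proof}

We keep the symbol $\partial$ for this operator on $L$, and write $\cH^n_\LD(\g;V)$ for the cohomology of $C^*_\LD(\g;V)$.

\section{Deformations of a $\LD$ pair}\label{sec:def}

In this section the coefficients are in the adjoint representation, and we consider series
\begin{equation}\label{eq:series}
\mu_t=(\omega_t,\varphi_t)=\mu+\sum_{i\ge1}\mu_it^i,\qquad \mu_i=(\omega_i,\varphi_i)\in C^2(L;\g).
\end{equation}

\subsection{Formal deformations}

\begin{defi}[\cite{TFS}]
The series $\mu_t$ is a {\bf formal deformation}, with {\bf infinitesimal} $\mu_1$, if $(\omega_t,\varphi_t)$ is a $\LD$ structure on $\g[[t]]$. Two formal deformations $\bar\mu_t$ and $\mu_t$ are {\bf equivalent} if
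\[
\Phi\,\bar\omega_t=\omega_t(\Phi\,\cdot,\Phi\,\cdot),\qquad \Phi\,\bar\varphi_t=\varphi_t\,\Phi
\]
for some $\Phi=\Id+\sum_{i\ge1}\lambda_it^i$ with $\lambda_i\in\Hom(\g,\g)$. The pair $(\g,\varphi)$ is {\bf rigid} if all its formal deformations are equivalent to $\mu$.
\end{defi}

By \eqref{eq:jac}, $\mu_t$ is a formal deformation exactly when $J_{\mu_t}=0$. Extend $\Phi$ by $\Phi(e)=e$, and put $\Phi^*\mu_t=\Phi^{-1}\mu_t(\Phi\,\cdot,\Phi\,\cdot)$. The two conditions for equivalence are then the components of $\bar\mu_t=\Phi^*\mu_t$.

\begin{lem}\label{lem:linear}
Let $\mu_t$ be any series \eqref{eq:series}, and let $k\ge1$, $F\in C^2_\LD(\g;\g)$ and $\lambda\in C^1_\LD(\g;\g)$. Modulo $t^{k+1}$,
\begin{align}
J_{\mu_t+t^kF}&\equiv J_{\mu_t}-t^k\partial F,\label{eq:A}\\
(\Id+t^k\lambda)^*\mu_t&\equiv\mu_t+t^k\partial\lambda.\label{eq:B}
\end{align}
\end{lem}

\begin{proof}
The new terms of degree $k$ are, respectively,
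\[
\sum_\cyc\big([F(a,b),c]+F([a,b],c)\big)\qquad\text{and}\qquad[\lambda a,b]+[a,\lambda b]-\lambda[a,b].
\]
By Proposition \ref{pro:CE} these are $-\partial F(a,b,c)$ and $\partial\lambda(a,b)$.
\end{proof}

\begin{thm}\label{thm:rigid}
The infinitesimal of a formal deformation is a $2$-cocycle whose class depends only on the equivalence class of the deformation. If $\cH^2_\LD(\g;\g)=0$, then $(\g,\varphi)$ is rigid.
\end{thm}

\begin{proof}
If a formal deformation satisfies $\mu_t\equiv\mu+t^k\mu_k$ modulo $t^{k+1}$, then $\partial\mu_k=0$ by \eqref{eq:A}. The case $k=1$, together with \eqref{eq:B}, gives the first assertion.

If $\cH^2_\LD(\g;\g)=0$, write $\mu_k=-\partial\lambda_k$ with $\lambda_k\in C^1_\LD(\g;\g)$. By \eqref{eq:B}, the equivalent deformation $(\Id+t^k\lambda_k)^*\mu_t$ agrees with $\mu$ modulo $t^{k+1}$. Do this for $k=1,2,\dots$ in turn. The product $\Phi=(\Id+t\lambda_1)(\Id+t^2\lambda_2)\cdots$ converges $t$-adically and carries the original deformation to $\mu$.
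\end{proof}

\begin{rmk}
The condition $\Phi(e)=e$ distinguishes this problem from that of deforming the Lie algebra $L$. Take $\varphi=0$ and a noncentral $z\in\g$. The deformation $(\omega,t\,\ad_z)$ of the pair is nontrivial, since $t\,\ad_z$ is not conjugate to $0$. As a deformation of $L$, it is trivialized by the substitution $e\mapsto e-tz$.
\end{rmk}

\subsection{Deformations of order $n$}

\begin{defi}[\cite{TFS}]
A {\bf deformation of order $n$} is a series \eqref{eq:series} with $\mu_i=0$ for $i>n$ that defines a $\LD$ structure modulo $t^{n+1}$. It is {\bf extensible} if $\mu_t+t^{n+1}F$ is a deformation of order $n+1$ for some $F\in C^2_\LD(\g;\g)$.
\end{defi}

For a deformation of order $n$, the Jacobiator vanishes modulo $t^{n+1}$. Define $\Ob\in C^3(L;\g)$ by
\begin{equation}\label{eq:ob}
J_{\mu_t}\equiv t^{n+1}\,\Ob\pmod{t^{n+2}}.
\end{equation}
By \eqref{eq:jac}, its components are the two obstruction cochains of \cite{TFS}:
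\begin{align*}
\Ob(x,y,z)&=\sum_{\substack{i+j=n+1\\ i,j>0}}\ \sum_\cyc\omega_i(\omega_j(x,y),z),\\
\Ob(x,y,e)&=\sum_{\substack{i+j=n+1\\ i,j>0}}\big(\varphi_i\,\omega_j(x,y)-\omega_j(\varphi_ix,y)-\omega_j(x,\varphi_iy)\big).
\end{align*}

For any alternating bilinear product $\nu$, let $\dM_\nu$ be the operator given by \eqref{eq:CE} with $\nu$ in place of the bracket and with $\rho(a)=\nu(a,\cdot)$. The Jacobi identity is not assumed.

\begin{lem}[Bianchi identity]\label{lem:bianchi}
$\dM_\nu J_\nu=0$.
\end{lem}

\begin{proof}
Write $ab$ for $\nu(a,b)$, and fix $a_1,\dots,a_4$. For a permutation $ijkl$ of $1234$ with sign $\varepsilon_{ijkl}$, put
\[
m_{ijkl}=\varepsilon_{ijkl}\,((a_ia_j)a_k)a_l .
\]
Then $m_{ijkl}=m_{jikl}$. Let $S$ be the sum of the twelve $m_{ijkl}$ with $i<j$.

In the first sum of \eqref{eq:CE}, consider the term with index $l$, and let $i<j<k$ be the other indices. Since $\varepsilon_{ijkl}=(-1)^l$, this term is
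\[
(-1)^{l+1}a_l\,J_\nu(a_i,a_j,a_k)=m_{ijkl}+m_{jkil}+m_{kijl}.
\]
So the first sum is $S$.

In the second sum, consider the term with indices $i<j$, and let $k<l$ be the other indices. Since $\varepsilon_{ijkl}=-(-1)^{i+j}$, this term is
\[
(-1)^{i+j}J_\nu(a_ia_j,a_k,a_l)=-m_{ijkl}-m_{ijlk}-\varepsilon_{ijkl}\,(a_ka_l)(a_ia_j).
\]
The $m$'s add up to $-S$. The other six terms cancel in pairs, because exchanging $ij$ with $kl$ preserves $\varepsilon$ and changes the sign of the product.
\end{proof}

\begin{thm}\label{thm:obs}
For a deformation of order $n$, the cochain $\Ob$ is a $3$-cocycle. The deformation is extensible if and only if $[\Ob]=0$ in $\cH^3_\LD(\g;\g)$.
\end{thm}

\begin{proof}
Apply Lemma \ref{lem:bianchi} to the product $\mu_t$ on $L[t]$. By \eqref{eq:ob}, the coefficient of $t^{n+1}$ in $\dM_{\mu_t}J_{\mu_t}=0$ is $\dM_\mu\Ob=\partial\,\Ob$, so $\Ob$ is a cocycle. By \eqref{eq:A},
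\[
J_{\mu_t+t^{n+1}F}\equiv t^{n+1}(\Ob-\partial F)\pmod{t^{n+2}}.
\]
Hence $F$ extends the deformation exactly when $\Ob=\partial F$.
\end{proof}

\begin{cor}
If $\cH^3_\LD(\g;\g)=0$, each $2$-cocycle $F$ occurs as the infinitesimal of a formal deformation.
\end{cor}

\begin{proof}
By \eqref{eq:A}, $\mu+tF$ is a deformation of order $1$. Apply Theorem \ref{thm:obs} repeatedly.
\end{proof}

\section{Central extensions of a $\LD$ pair}\label{sec:ext}

Let $\h$ be an abelian Lie algebra with an endomorphism $\varphi_\h$. We regard it as the trivial representation $(0,\h,\varphi_\h)$ of $(\g,\varphi)$.

\begin{defi}[\cite{TFS}]
A {\bf central extension} of $(\g,\varphi)$ by $(\h,\varphi_\h)$ is an exact sequence $0\to\h\to\hat\g\to\g\to0$ of Lie algebra morphisms commuting with the derivations, in which $(\hat\g,\hat\varphi)$ is a $\LD$ pair and $\h$ is central. An {\bf isomorphism} of extensions is an isomorphism of the middle pairs that induces the identity on $\h$ and on $\g$.
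\end{defi}

After choosing a linear section, we may write $\hat\g=\g\oplus\h$ and
\begin{equation}\label{eq:ext}
[x+u,y+v]=[x,y]+\psi(x,y),\qquad\hat\varphi(x+u)=\varphi x+\chi(x)+\varphi_\h u,
\end{equation}
where $F=(\psi,\chi)\in C^2_\LD(\g;\h)$.

\begin{thm}\label{thm:ext}
Formulas \eqref{eq:ext} define a $\LD$ pair if and only if $\partial F=0$. They induce a bijection between $\cH^2_\LD(\g;\h)$ and the set of isomorphism classes of central extensions.
\end{thm}

\begin{proof}
Adjoining $e$ turns \eqref{eq:ext} into the product
\[
[a+u,b+v]_F=[a,b]+\rho(a)v-\rho(b)u+F(a,b)
\]
on $L\oplus\h$. Since $\rho$ is a representation of $L$, the Jacobiator vanishes when an argument lies in $\h$. On $L$ it equals $\sum_\cyc\big(F([a,b],c)-\rho(c)F(a,b)\big)=-\partial F(a,b,c)$. Now \eqref{eq:jac} gives the first assertion.

The linear maps that induce the identity on $\h$ and $\g$, extended so as to fix $e$, are the maps $a+u\mapsto a+u+\lambda(a)$ with $\lambda\in C^1_\LD(\g;\h)$. Such a map carries $[\cdot,\cdot]_F$ to $[\cdot,\cdot]_{F'}$ exactly when
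\[
F(a,b)+\lambda[a,b]=F'(a,b)+\rho(a)\lambda(b)-\rho(b)\lambda(a),
\]
that is, when $F-F'=\partial\lambda$.
\end{proof}

\section{Extensions of a pair of derivations}\label{sec:der}

Let $0\to\h\to\hat\g\to\g\to0$ be a central extension of Lie algebras. Its bracket is given as in \eqref{eq:ext} by a cochain $\psi$ with $\dM\psi=0$, and a change of section changes $\psi$ by a coboundary. A pair of derivations $(\varphi_\h,\varphi)$ of $\h$ and $\g$ is {\bf extensible} if it is induced by a derivation of $\hat\g$ that preserves $\h$.

The identity $\partial^2(f,0)=0$ says that $\dM\delta f=\delta\dM f$. Hence $-\delta$ induces an endomorphism $\Theta$ of $\cH^2(\g;\h)$. The obstruction class of \cite{TFS} is $\Theta[\psi]=[-\delta\psi]$, which is therefore well defined and independent of the section.

\begin{thm}
The pair $(\varphi_\h,\varphi)$ is extensible if and only if $\Theta[\psi]=0$. It is extensible in all central extensions of $\g$ by $\h$ if and only if $\Theta=0$.
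\end{thm}

\begin{proof}
The linear maps that induce $(\varphi_\h,\varphi)$ are the maps $\hat\varphi$ of \eqref{eq:ext}, with $\chi$ arbitrary. By Theorem \ref{thm:ext}, $\hat\varphi$ is a derivation exactly when $\partial(\psi,\chi)=(0,\dM\chi+\delta\psi)$ vanishes. Such a $\chi$ exists exactly when $[\delta\psi]=0$. The second assertion follows because every $2$-cocycle $\psi$ defines a central extension.
\end{proof}

\section{Classification of skeletal $\Ld$ pairs}\label{sec:lie2}

We state the definitions of \cite[Section 7]{TFS} in the skeletal case, where the differential $l_1$ is zero. A skeletal Lie $2$-algebra amounts to a Lie algebra $\g$, a representation $(\rho,V)$, and a cochain $l_3\in C^3(\g;V)$ with $\dM l_3=0$ \cite{BC}. A {\bf skeletal $\Ld$ pair} has in addition a derivation $\varphi$ of $\g$, a map $\varphi_V$ satisfying \eqref{eq:rep}, and a cochain $l_X\in C^2(\g;V)$ with
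\begin{equation}\label{eq:l2a}
\varphi_Vl_3(x,y,z)=\sum_\cyc\big(l_X(x,[y,z])+\rho(x)l_X(y,z)+l_3(\varphi x,y,z)\big).
\end{equation}
An {\bf isomorphism} of two such pairs consists of an isomorphism $\alpha:(\g,\varphi)\to(\g',\varphi')$, a linear isomorphism $\beta:V\to V'$ with $\beta\rho(x)=\rho'(\alpha x)\beta$ and $\beta\varphi_V=\varphi_{V'}\beta$, and cochains $\gamma\in C^2(\g;V')$, $\eta\in C^1(\g;V')$ with
\begin{equation}\label{eq:l2b}
\beta l_3-\alpha^*l_3'=\dM\gamma,\qquad\beta l_X-\alpha^*l_X'+\delta\gamma=\dM\eta.
\end{equation}
Here $\alpha^*$ is precomposition with $\alpha$ in each argument, and $(\g,\varphi)$ acts on $V'$ through $\alpha$.

Consider triples formed by a $\LD$ pair, a representation $V$ of it, and a $3$-cocycle $\theta\in C^3_\LD(\g;V)$. Two triples are {\bf equivalent} if $\beta\theta-\alpha^*\theta'$ is a coboundary for some $\alpha,\beta$ as above. Written in components, this is the equivalence relation of \cite{TFS}.

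\begin{thm}
The assignment $\theta=(l_3,-l_X)$ gives a bijection between isomorphism classes of skeletal $\Ld$ pairs and equivalence classes of triples.
\end{thm}

\begin{proof}
Equation \eqref{eq:l2a} reads $\dM l_X+\delta l_3=0$. Together with $\dM l_3=0$, it is the condition $\partial\theta=0$. Equations \eqref{eq:l2b} are the two components of $\beta\theta-\alpha^*\theta'=\partial(\gamma,-\eta)$.
\end{proof}

\end{document}
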